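\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\sH}{\mathsf H}
\newcommand{\sW}{\mathsf W}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\avg}{\operatorname{avg}}

\title[Fourier decay and empty convex bodies]{The Fourier decay threshold for convex bodies\\ avoiding lacunary dilates}
\author{Claude}
\date{Autonomous unpublished manuscript}

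\begin{document}

\begin{abstract}
Peres and Yang found the asymptotic volume of the largest convex body missed by the first $N$ lacunary dilates of a $\mu$-typical point, when $\mu$ has polynomial Fourier decay. We determine how much decay is needed. For homothets of one body, the volume is asymptotic to $(\log N)/N$ as soon as $|\widehat\mu(\xi)|\ll\exp(-4(\log\log\|\xi\|)^2)$, and the constant $4$ is optimal in every dimension. For each smaller constant we find the extreme values of the lower and upper limits. For arbitrary convex bodies in $[0,1]^d$, the constant $4d$ suffices for the asymptotic $d(\log N)/N$. A counterexample valid for every lacunary sequence shows in particular that, for the powers of $2$, no polylogarithmic decay is enough.
\end{abstract}
\maketitle

\section{Introduction}
Fix $d\ge1$, $q>1$, and positive real numbers $a_1,a_2,\ldots$ with $a_{n+1}\ge qa_n$. A point $x\in\R^d$ determines the subset
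\[
 A_N(x)=\{a_nx\bmod1:1\le n\le N\}
\]
of $\T^d=[0,1)^d$. We call a convex body \emph{empty} when $A_N(x)$ misses its interior. Let $G_N^*(x)$ be the supremum of the volumes of empty convex bodies in $[0,1]^d$. Given a convex body $\C$, let $V_N^{\C}(x)$ be the same supremum over homothets $t+r\C$ in the torus, where $0<r\le r_0$ and $r_0$ is a small constant. Peres--Yang~\cite{PY} proved that
\begin{equation}\label{eq:PY}
 V_N^{\C}(x)\sim\frac{\log N}N,\qquad G_N^*(x)\sim\frac{d\log N}N
\end{equation}
for $\mu$-almost every $x$, whenever $\mu$ is a probability measure whose Fourier transform $\widehat\mu(\xi)=\int e^{-2\pi i\xi\cdot x}d\mu(x)$ decays like a power of $\|\xi\|$. We ask for the weakest rate of decay that forces these asymptotics.

\subsection{Main results}
Put $\mathcal N(R)=\#\{n:a_n\le R\}$. For $0<\kappa<\infty$, a Borel probability measure $\mu$ on $\R^d$ has \emph{decay of order $\kappa$} if
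\begin{equation}\label{eq:decay}
 |\widehat\mu(\xi)|\le\exp\bigl(-(\kappa-o(1))\log^2\mathcal N(\|\xi\|)\bigr)\qquad(\|\xi\|\to\infty).
\end{equation}
Since $\mathcal N(R)\ll\log R$, this holds for all lacunary sequences at once if
\begin{equation}\label{eq:loglog}
 |\widehat\mu(\xi)|\ll\exp\bigl(-\kappa(\log\log\|\xi\|)^2\bigr)\qquad(\|\xi\|\to\infty).
\end{equation}
Define
\[
 c_-(\kappa)=\min\Bigl\{1,\frac\kappa4\Bigr\},\qquad
 c_+(\kappa)=\begin{cases}\frac\kappa2\,e^{2/\kappa-1},&\kappa\le2,\\ 1,&\kappa\ge2.\end{cases}
\]

\begin{theorem}\label{thm:fixed}
Let $\mu$ have decay of order $\kappa$, and let $\C\subset\R^d$ be a convex body. For $\mu$-almost every $x$,
\[
 c_-(\kappa)\le\liminf_{N\to\infty}\frac{NV_N^{\C}(x)}{\log N}
 \le\limsup_{N\to\infty}\frac{NV_N^{\C}(x)}{\log N}\le c_+(\kappa).
\]
In particular, the limit exists and equals $1$ if $\kappa\ge4$.
\end{theorem}

\begin{theorem}\label{thm:all}
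Let $\mu$ have decay of order $\kappa$. For $\mu$-almost every $x$,
\[
 \min\Bigl\{d,\frac\kappa4\Bigr\}\le\liminf_{N\to\infty}\frac{NG_N^*(x)}{\log N}
 \le\limsup_{N\to\infty}\frac{NG_N^*(x)}{\log N}<\infty,
\]
and the upper limit is at most $d$ if $\kappa\ge2d$. In particular, the limit exists and equals $d$ if $\kappa\ge4d$.
\end{theorem}

Both bounds of Theorem~\ref{thm:fixed} are attained, for every $\kappa$.

\begin{theorem}\label{thm:sharp}
Suppose that $a_{n+1}\ge n^3a_n$ for all large $n$. For every $\kappa>0$ and every convex body $\C\subset\R^d$, there is a measure $\mu$ with decay of order $\kappa$ such that, for $\mu$-almost every $x$,
\[
 \liminf_{N\to\infty}\frac{NV_N^{\C}(x)}{\log N}=c_-(\kappa),\qquad
 \limsup_{N\to\infty}\frac{NV_N^{\C}(x)}{\log N}=c_+(\kappa).
\]
\end{theorem}

For $a_n=(n!)^3$ we have $\log\mathcal N(R)\sim\log\log R$. Hence \eqref{eq:loglog} implies the first asymptotic in \eqref{eq:PY} for all lacunary sequences \emph{if and only if} $\kappa\ge4$.

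\subsection{Previous work and consequences}
Under polynomial Fourier decay, Chow--Technau~\cite{CT} and Stefanescu~\cite{St1,St2} bounded the largest empty interval or convex body by $(\log N)^{O(1)}/N$. Peres--Yang found the order $(\log N)/N$ for integer sequences and Lebesgue measure on the circle~\cite{PY1}, and then \eqref{eq:PY} in \cite[Theorems~1.1 and~1.2]{PY}. The covering theorem of Hauke--Shubin--Stefanescu--Zafeiropoulos~\cite{HSSZ} also assumes polynomial decay. In contrast, Pollington--Velani--Zafeiropoulos--Zorin~\cite{PVZZ} count the visits of lacunary dilates to a single shrinking target under polylogarithmic decay.

Polynomial decay forces positive Hausdorff dimension, whereas \eqref{eq:loglog} does not. For instance, by Polasek--Rela~\cite{PR}, the Liouville numbers carry a probability measure with $|\widehat\mu(\xi)|\ll\exp(-\sqrt{\log|\xi|})$. Theorem~\ref{thm:fixed} therefore gives, for each lacunary sequence, Liouville numbers $x$ for which the largest gap of $A_N(x)$ is asymptotic to $(\log N)/N$.

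Our approach is related to the theory of limited independence. Benjamini--Gurel-Gurevich--Peled~\cite{BGP} used the classical moment problem to bound the probability that $k$-wise independent bits all equal one. They also showed that the threshold of the tribes function requires logarithmic independence. Peled--Yadin--Yehudayoff~\cite{PYY} studied the sharpness of the moment bound. Section~\ref{sec:poisson} contains Poisson counterparts of these estimates, with matching exponents. A squared logarithm as in \eqref{eq:decay} appears in the work of De--Etesami--Trevisan--Tulsiani~\cite{DETT} on small-bias distributions and DNF formulas.

\subsection{Necessity for arbitrary lacunary sequences}
The scale $\log^2\mathcal N(\|\xi\|)$ is the correct one for each individual sequence.

\begin{theorem}\label{thm:every}
For every lacunary sequence, every convex body $\C$ and every $c>0$, there are $\kappa>0$ and a measure $\mu$ with decay of order $\kappa$ such that the upper limits of $NV_N^{\C}/\log N$ and $NG_N^*/\log N$ are at least $c$, $\mu$-almost everywhere.
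\end{theorem}

For $a_n=2^n$, this $\widehat\mu$ decays faster than every power of $1/\log\|\xi\|$. Two constants remain undetermined. We do not know whether $4$ is optimal for each individual lacunary sequence, or whether $4d$ is optimal in Theorem~\ref{thm:all} when $d\ge2$.

\subsection{Proof strategy and organization}
Decay of order $\kappa$ determines about $\kappa\log N$ moments of the number of visits to a small body. We count each cluster of visits once, and add independent points so that the count is nearly Poisson, with mean $\lambda$ say. About $2\lambda$ moments are then needed to determine the probability of no visits. Upper bounds involve one body at a time and lower bounds involve two, which explains the constants $2$ and $4$.

From \cite{PY} we take compensation by local averages, cell counting, the family of slabs, and the insertion argument for exceptional bodies. The only result quoted from that paper is Proposition~\ref{prop:PY}, which is used solely for the upper bounds in Theorem~\ref{thm:all}.

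Section~\ref{sec:poisson} treats Poisson moments, and Section~\ref{sec:transfer} passes from Lebesgue measure to $\mu$. Theorems~\ref{thm:fixed} and~\ref{thm:all} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. In Section~\ref{sec:sharp} we prove Theorem~\ref{thm:sharp} by planting or filling holes in a Poisson process without changing its low-order correlations. Theorem~\ref{thm:every} is proved in Section~\ref{sec:every}.

\section{Moments of the Poisson law}\label{sec:poisson}
Write $\pi_\lambda(y)=e^{-\lambda}\lambda^y/y!$, and put
\[
 \phi(\beta)=\beta-\beta\log\beta\quad(0<\beta\le1),\qquad
 \phi(\beta)=2-\beta+\beta\log\beta\quad(\beta\ge1).
\]
This function is continuous and strictly increasing, with $\phi(1)=1$. In this section $\lambda\to\infty$.

\begin{lemma}\label{lem:moments}
Fix $\beta\in(0,2]\setminus\{1\}$. Let $(v_y)_{y\ge0}$ and $(v'_y)_{y\ge0}$ be nonnegative sequences with
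\[
 \sum_yv_yz^y\le Be^{\lambda(z-1)}\quad(0\le z\le10),\qquad
 \Bigl|\sum_y(v'_y-v_y)\binom yj\Bigr|\le\delta\quad(0\le j\le2\beta\lambda+1).
\]
Then $|v'_0-v_0|\ll B\lambda^2e^{-\phi(\beta)\lambda}+e^{O(\lambda)}\delta$.
\end{lemma}
\begin{proof}
Let $n=\lfloor\beta\lambda\rfloor$, and let $R(y)$ be the coefficient of $u^n$ in $e^{\lambda u}(1-u)^{y-1}$. This is a Charlier polynomial in $y$, of degree $n$. If $|u|^2=\beta$ and $z=|1-u|^2$, then $1\ll z<6$ and $|e^{\lambda u}|^2e^{\lambda(z-1)}=e^{\beta\lambda}$. Since $y\le\lambda(1+1/\lambda)^y$, we have $\sum v_yyz^y\ll B\lambda e^{\lambda(z-1)}$. Cauchy's formula on this circle, valid for $y\ge1$, and the Cauchy--Schwarz inequality give
\[
 \sum_yv_y\,yR(y)^2\ll B\lambda e^{(\beta-\beta\log\beta)\lambda}.
\]
Cauchy's formula on $|u|=1/2$ gives $|R(y)|\le e^{O(\lambda)}$ for $0\le y\le2n+1$. Taking finite differences, the coefficients of $R^2$ and $yR^2$ in the basis $\binom yj$ are at most $e^{O(\lambda)}$ in modulus. The sums of either polynomial against $v$ and $v'$ thus differ by at most $e^{O(\lambda)}\delta$. Therefore
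\[
 |v'_0-v_0|R(0)^2\le e^{O(\lambda)}\delta+\sum_{y\ge1}(v_y+v_y')R(y)^2
 \le e^{O(\lambda)}\delta+2\sum_yv_y\,yR(y)^2.
\]
Finally, $R(0)=\sum_{i\le n}\lambda^i/i!$ is $\gg e^\lambda$ if $\beta>1$, and $\gg\lambda^{-1/2}e^{\phi(\beta)\lambda}$ if $\beta<1$.
\end{proof}

The next lemma shows that the exponent is exact for $\beta<1$.

\begin{lemma}\label{lem:nodes}
Fix $0<\beta<1$ and put $m=\lfloor2\beta\lambda\rfloor$. There are real weights $w_y$, supported on the integers $1\le y\le4\lambda$, such that $p(0)=\sum_yw_yp(y)$ for all polynomials of degree less than $m$, and
\[
 |w_y|\le e^{(\phi(\beta)+o(1))\lambda}\pi_\lambda(y)\qquad\text{uniformly in }y.
\]
\end{lemma}
\begin{proof}
Let $\nu$ be the image under $\zeta\mapsto|\zeta|^2$ of $2/\pi$ times area measure on the disc $|\zeta-1|^2\le\beta$. It has mass $2\beta$ and support $J=[(1-\sqrt\beta)^2,(1+\sqrt\beta)^2]$. Its density is less than $1$, because the disc lies in the right half-plane. The potential $P(x)=\int\log|x-x'|\,d\nu(x')$ is continuous, and $P(0)=0$ by the mean value property. Polar coordinates about $1$ give
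\[
 P(x)=2\int_0^\beta\frac1{2\pi}\int_0^{2\pi}\log|x-1-t-2\sqrt t\cos\theta|\,d\theta\,dt.
\]
The inner mean is $\log\sqrt t$ for $t\ge(1-\sqrt x)^2$. For smaller $t$ it is $\log\sqrt t+\operatorname{arcosh}(|x-1-t|/(2\sqrt t))$. Hence $P(1)=-\phi(\beta)$, and in the interior of $J$,
\[
 P'(x)=2\operatorname{sgn}(x-1)\int_0^{(1-\sqrt x)^2}\frac{dt}{\sqrt{(1+x-t)^2-4x}}=\log x.
\]
Thus $P(x)=-\phi(\beta)+x\log x-x+1$ on $J$.

Take as nodes the integers $y$ at which the sequence $\lfloor\lambda\nu([0,y/\lambda])\rfloor$ increases. Its increments are at most one, so there are $m$ nodes. They lie within distance $1$ of $\lambda J$, and $\lambda^{-1}\sum\delta_{y/\lambda}\to\nu$ weakly. Lagrange interpolation gives $w_y=\prod_{y'\ne y}y'/(y'-y)$. Since the nodes are distinct integers, for each $\delta>0$,
\[
 \frac1\lambda\sum_{y'\ne y}\log\frac{|y-y'|}\lambda
 \ge\frac1\lambda\sum_{y'\ne y}\log\max\Bigl\{\delta,\frac{|y-y'|}\lambda\Bigr\}-2\delta
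 \ge P(y/\lambda)-2\delta-o(1),
\]
uniformly in $y$. It follows that $\lambda^{-1}\log|w_y|\le P(0)-P(y/\lambda)+o(1)$. By Stirling's formula, the right side is $\phi(\beta)+\lambda^{-1}\log\pi_\lambda(y)+o(1)$.
\end{proof}

\section{Hit counts and transfer}\label{sec:transfer}
\subsection{Notation and targets}
From now on,
\[
 \ell=\log N,\qquad\sigma=\ell/N,\qquad\Lambda=e^{\ell^2},\qquad g=\lceil\ell^3\rceil .
\]
A quantity is \emph{negligible} if it is $O(N^{-A})$ for every $A$. Constants may depend on all fixed parameters, and $\alpha$ is a positive constant that may decrease from line to line. Cubes are axis-parallel, and $\PP_Q,\E_Q$ refer to a uniform point $x$ of the cube $Q$. We normalize $\vol(\C)=1$ and $0\in\operatorname{int}\C$, and write $\C_s=s^{1/d}\C$. For an absolutely convergent sum $f=\sum c_\xi e^{2\pi i\xi\cdot x}$ with frequencies in $\R^d$, the Wiener norm $\|f\|_{\mathcal W}=\sum|c_\xi|$ is submultiplicative.

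A \emph{target} is a function $\psi:\T^d\to[0,1]$ such that, for a constant $C_0$ independent of $N$, we have $\|\psi\|_{\mathcal W}\le C_0$, the Lipschitz constant of $\psi$ is at most $C_0N$, and $\psi$ vanishes off at most $C_0$ convex subsets of $[0,1]^d$ of volume at most $C_0\sigma$.

For fixed $\eps>0$ and a convex body $K$ of bounded diameter and volume $\asymp\sigma$, consider
\[
 \frac{\1_{(1-\eps)K}*\1_{\eps K}}{\vol(\eps K)}\le\1_{\operatorname{int}K}\quad(\eps<1),\qquad
 \1_K\le\frac{\1_{(1+\eps)K}*\1_{-\eps K}}{\vol(\eps K)}\le\1_{K+\eps(K-K)}.
\]
Let $\psi_K^-$ and $\psi_K^+$ be the periodizations of these two convolutions. Their means are $(1\mp\eps)^d\vol(K)$. Their Wiener norms are $O_\eps(1)$, by Cauchy--Schwarz and Parseval. Their Lipschitz constants are $O_\eps(N)$, since $\vol(K\triangle(K+u))\ll\|u\|$. Thus they are targets whenever the interior of the support projects injectively to $\T^d$.

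\begin{lemma}\label{lem:chain}
Let $S\subset[0,1]^d$ be a union of at most $p$ convex sets of volume at most $v$. If $n_1<\cdots<n_j$ and $Q$ has side at least $1/a_{n_1}$, then, with $C=C(d,p)$,
\[
 \PP_Q(a_{n_i}x\bmod1\in S\text{ for all }i)\le Cv\prod_{i=2}^jC(v+q^{n_{i-1}-n_i}).
\]
\end{lemma}
\begin{proof}
Call the cubes $a_n^{-1}(k+[0,1]^d)$, $k\in\Z^d$, the $n$-cells. The cube $Q$ meets $O(a_{n_1}^d\vol(Q))$ of the $n_1$-cells. For $\delta\le1$, passing from a convex subset of the unit cube to its $\delta$-neighborhood adds $O_d(\delta)$ to the volume. So with $R=a_{n_i}/a_{n_{i-1}}$, the copy of $S$ in an $n_{i-1}$-cell meets at most $CR^d(v+1/R)$ of the $n_i$-cells. The copy of $S$ in an $n_j$-cell has volume at most $pva_{n_j}^{-d}$. Multiply these bounds.
\end{proof}

\subsection{The compensated count}
Let $\eta>0$ be a small constant, $n_0=\lfloor N^{1-\eta}\rfloor$ and $M=\lfloor\eta\ell\rfloor$. Fix a target $\psi$ and a set of indices $\I\subset(n_0,N]$. Let $U_n$ be independent uniform variables in $[0,1]$, independent of $x$. For $n\in\I$ put
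\[
 I_n=\1_{\{U_n<\psi(a_nx)\}},\qquad
 J_n=I_n\prod_{j\in\I,\ n-M\le j<n}(1-I_j),\qquad Y=\sum_{n\in\I}J_n.
\]
Then $Y=0$ exactly when all $I_n$ vanish. The function $\bar J_n(x)=\E[J_n\mid x]$ is obtained by replacing each $I_j$ by $\psi(a_jx)$. Let $n^*=g\lfloor n/g\rfloor-g$, let $\Av_nf(x)$ be the mean of $f$ over $x+[0,1/a_{n^*}]^d$, and define
\[
 h_n=\Av_n\bar J_n,\qquad\sH=\sum_{n\in\I}h_n,\qquad
 \lambda=|\I|\int\psi+\frac1N,\qquad
 \sW=e^{\sH-\lambda}\prod_{n\in\I}(1-\psi(a_nx)).
\]
Counting periods gives $\Av_n\psi(a_n\cdot)=\int\psi+O(q^{-g})$. Hence $0\le\sH\le\lambda\ll\ell$ and $0\le\sW\le1$.

\begin{lemma}\label{lem:exp}
If $Q$ has side at least $1/a_{\min\I-3g}$, then, uniformly for $0\le z\le10$,
\[
 \E_Q\bigl[z^Ye^{(1-z)\sH}\bigr]=1+O(N^{-\alpha}).
\]
\end{lemma}
\begin{proof}
We first show that, for each fixed $t>0$,
\begin{equation}\label{eq:crude}
 \E_Q(1+t)^Y\le N^{O(1)}.
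\end{equation}
Expand $(1+t)^Y=\sum_{S\subset\I}t^{|S|}\prod_{n\in S}J_n$. Only sets $S$ whose gaps exceed $M$ contribute. Apply Lemma~\ref{lem:chain}, multiply out, and start a new run of $S$ at each index where the term $v$ is chosen. The runs with a given first index contribute at most $Ct\sigma\sum_{i\ge0}(Ctq^{-M})^i\ll\sigma$. The total is at most $(1+O(\sigma))^N$, proving \eqref{eq:crude}.

For $n\ge\min\I-3g$, let $\mathcal F_n$ be generated by the $U_j$ with $j\le n$ and by the dyadic subcubes of $Q$ with side in $((2\Lambda a_n)^{-1},(\Lambda a_n)^{-1}]$. Replace $\psi(a_n\cdot)$ and $h_n$ by their minima on these subcubes. This produces $\mathcal F_n$-measurable variables $I'_n\le I_n$, $J'_n$ and $h'_n$. Both $\PP(I_n\ne I_n'\mid x)$ and $h_n-h'_n$ are $O(N/\Lambda)$, and the proof of \eqref{eq:crude} applies to $\sum J'_n$ too. Put $t=z-1$ and
\[
 1+d_n=(1+tJ'_n)e^{-th'_n},\qquad\Pi_n=\prod_{j\le n}(1+d_j)\ge0,
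\]
with $d_n=0$ for $n\notin\I$. By \eqref{eq:crude} and H\"older's inequality, $z^Ye^{-t\sH}-\Pi_N$ is negligible in $L^2$.

Iterating $\Pi_n-\Pi_{n-1}=d_n\Pi_{n-3g}+\sum_{n-3g<j<n}d_n(\Pi_j-\Pi_{j-1})$ gives
\[
 \Pi_n-\Pi_{n-1}=\sum d_{n_1}\cdots d_{n_r}\Pi_{n_r-3g},
\]
summed over chains $n=n_1>\cdots>n_r$ in $\I$ with gaps less than $3g$. Condition each term on $\mathcal F_{n_r-3g}$.

On the cubes generating $\mathcal F_{n-3g}$, the means of $\bar J_n$ and $\Av_n\bar J_n$ differ by $O(\Lambda q^{-g})$. Since $d_n=t(J'_n-h'_n)+O(\sigma J_n'+\sigma^2)$, we get $\E[d_n\mid\mathcal F_{n-3g}]=O(\sigma^2)$. For $r\ge2$ use $|d_j|\ll J'_j+\sigma$, and recall that indices with $J'_j=1$ are more than $M$ apart. Lemma~\ref{lem:chain} yields
\[
 \E\bigl[|d_{n_1}\cdots d_{n_r}|\bigm|\mathcal F_{n_r-3g}\bigr]\le C^r\sigma(\sigma+q^{-M})^{r-1}.
\]
There are at most $(3g)^{r-1}$ chains of length $r$. Hence
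$|\E\Pi_n-\E\Pi_{n-1}|\ll N^{-1-\alpha}\max_{j<n}\E\Pi_j$, and summing over $n$ completes the proof.
\end{proof}

\subsection{Transfer of moments}
Let $\widetilde\mu$ be the convolution of $\mu$ with the uniform law on $[0,1/a_{\lfloor n_0/2\rfloor}]^d$.

\begin{proposition}\label{prop:transfer}
Let $\mu$ have decay of order $\kappa$, fix $\kappa_0<\kappa$, and let $\eta$ be small in terms of $\kappa,\kappa_0,C_0$. Fix $\beta\in(0,2]\setminus\{1\}$, and suppose that $\lambda\asymp\ell$ and $2\beta\lambda\le\kappa_0\ell$. Put $\mathcal E=e^{-\lambda}$ if $\beta>1$, and $\mathcal E=\ell^2e^{-\phi(\beta)\lambda}$ if $\beta<1$.
\begin{enumerate}
\item[(a)] We have $\E_\mu\sW\ll\mathcal E$. If $\beta>1$, then $\E_\mu\sW=e^{-\lambda}(1+O(N^{-\alpha}))$.
\item[(b)] Let $m\ge n_0$ be an index at distance more than $5g$ from $\I$. Let $f\ge0$ have Wiener norm at most $N^3$ and Lipschitz constant at most $N^3a_m$. Then $\E_\mu[f\sW]\ll B_f\mathcal E$ up to a negligible error. Here $B_f=\E_{\widetilde\mu}f$ if $m<\min\I$. Otherwise $B_f$ is the supremum of the means of $f$ over cubes of side at least $1/a_{m-1}$.
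\end{enumerate}
\end{proposition}
\begin{proof}
In (a), put $f=B_f=1$. Given $x$, add to $Y$ an independent Poisson variable of mean $\lambda-\sH(x)$, and call the sum $\widetilde Y$. Then
\[
 \PP(\widetilde Y=0\mid x)=\sW,\qquad
 \E[z^{\widetilde Y}\mid x]=e^{\lambda(z-1)}\E[\Xi\mid x],\quad\text{where }\Xi=z^Ye^{(1-z)\sH}.
\]
We apply Lemma~\ref{lem:moments} to $v_y=\E_{\widetilde\mu}[f\1_{\{\widetilde Y=y\}}]$ and $v'_y=\E_\mu[f\1_{\{\widetilde Y=y\}}]$.

The measure $\widetilde\mu$ is a mixture of uniform laws on cubes $Q$ allowed in Lemma~\ref{lem:exp}. In (a), that lemma gives the first hypothesis with $B=2$, and also $v_0=e^{-\lambda}(1+O(N^{-\alpha}))$. In (b), factor $\Xi=\Xi_-\Xi_+$ according to the parts of $\I$ below and above $m$. At negligible cost, replace $f$ by its minimum on the cubes of $\mathcal F_m$, and $\Xi_-$ by its discretized version. Lemma~\ref{lem:exp} on these cubes gives $\E_Q[\Xi_+\mid\mathcal F_m]\le2$. If $m<\min\I$, then $\Xi_-=1$. Otherwise the discretized $\Xi_-$ is $\mathcal F_{m-5g}$-measurable with mean at most $2$, and $\E_Q[f\mid\mathcal F_{m-5g}]\le B_f$. In both cases the first hypothesis holds with $B$ equal to $4B_f$ plus a negligible quantity.

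For the second hypothesis, treat $\|\xi\|\le a_{\lfloor n_0/4\rfloor}$ and $\|\xi\|>a_{\lfloor n_0/4\rfloor}$ separately. In the first range the convolution multiplies $\widehat\mu$ by $1+O(q^{-n_0/4})$, and in the second we use \eqref{eq:decay}. Thus, for all $F$,
\begin{equation}\label{eq:close}
 |\E_\mu F-\E_{\widetilde\mu}F|\le\|F\|_{\mathcal W}\exp\bigl(-((1-\eta)^2\kappa-o(1))\ell^2\bigr).
\end{equation}
Given $x$, variables $J_n$ whose indices are more than $M$ apart are independent. Hence
\[
 \E\Bigl[\binom{\widetilde Y}j\Bigm|x\Bigr]=\sum_S\frac{(\lambda-\sH)^{j-|S|}}{(j-|S|)!}\prod_{n\in S}\bar J_n,
\]
summed over $S\subset\I$ with $|S|\le j$ and gaps exceeding $M$. Since $\|h_n\|_{\mathcal W}\le\|\bar J_n\|_{\mathcal W}\le(1+C_0)^{M+1}$, this function has Wiener norm at most $(3N(1+C_0)^{M+1})^j$. For $j\le\kappa_0\ell+1$, its product with $f$ has norm at most
\[
 \exp\bigl((\kappa_0+\kappa_0\eta\log(1+C_0)+o(1))\ell^2\bigr).
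\]
For small $\eta$, \eqref{eq:close} gives the second hypothesis with $\delta=e^{-\alpha\ell^2}$. The term $e^{O(\lambda)}\delta$ is negligible, and both assertions follow.
\end{proof}

Each proof below uses the proposition with finitely many choices of $\kappa_0$ and $C_0$, and $\eta$ is chosen last.

\section{Upper bounds}\label{sec:upper}
Put $s=c\ell/N$ and use the targets $\psi=\psi_K^-$, with $\eps\le1/2$. If $K$ is empty, then $\sW=e^{\sH-\lambda}$. The definition of $J_n$ gives
\begin{equation}\label{eq:deficit}
 \lambda-\sH\le\frac2N+\sum_{n\in\I}\ \sum_{j\in\I,\ n-M\le j<n}\Av_n[\psi(a_j\cdot)\psi(a_n\cdot)].
\end{equation}
If $\I$ consists of multiples of $L$, Lemma~\ref{lem:chain} turns this into
\begin{equation}\label{eq:sparse}
 \lambda-\sH\le C_{d,q}\,q^{-L}\lambda+o(1).
\end{equation}

\subsection{Homothets of a fixed body}
We prove that
\begin{equation}\label{eq:upper-fixed}
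 \mu\{V_N^{\C}>c\ell/N\}\ll N^{-\alpha}\qquad(c>c_+(\kappa)).
\end{equation}
We may assume $\kappa\le2$. Put $\beta=\kappa/(2c)<1$. The condition on $c$ says that $c\phi(\beta)>1$.

Choose a grid of $O_\eps(1/s)$ points $t\in\T^d$ such that each translate of $\C_s$ contains some $K_t=t+\C_{(1-\eps)s}$. Let $\psi_t=\psi^-_{K_t}$, and define $\lambda,\sH_t,\sW_t$ using $\I=(n_0,(1-2\eps)N]$. Then $(c-O(\eps))\ell\le\lambda\le(1-\eps)c\ell$. For small $\eps$, Proposition~\ref{prop:transfer}(a) with $\kappa_0=(1-\eps)\kappa$ gives
\[
 \sum_t\mu\{K_t\text{ empty},\ \lambda-\sH_t\le1\}\le e\sum_t\E_\mu\sW_t\ll N^{1-c\phi(\beta)+O(\eps)}\ll N^{-\alpha}.
\]

Few bodies remain. The sum $\sum_t\psi_t(y)\psi_t(y')$ is bounded, and it vanishes unless $y-y'\in\C_s-\C_s$ modulo $\Z^d$. Since $a_n-a_j\ge a_{n^*}$ for $j<n$, \eqref{eq:deficit} gives, for every $x$,
\[
 \sum_t(\lambda-\sH_t)\ll NM\sigma\ll\ell^2.
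\]
Let $\I'$ be the set of multiples of $L$ in $((1-\eps)N,N]$, and mark the associated quantities with primes. Choose the constant $L$ so large that $4\lambda'\le\kappa_0\ell$ and, by \eqref{eq:sparse}, $\sH'_t\ge\lambda'/2$. Apply Proposition~\ref{prop:transfer}(b) to $\I'$, with $\beta=2$, $m=\max\I$ and $f=\lambda-\sH_t$. This yields
\[
 \sum_t\mu\{K_t\text{ empty},\ \lambda-\sH_t>1\}
 \le e^{\lambda'/2}\sum_t\E_\mu[(\lambda-\sH_t)\sW'_t]\ll\ell^2e^{-\lambda'/2}.
\]
Since $\lambda'\asymp\ell$, \eqref{eq:upper-fixed} follows.

\subsection{Arbitrary convex bodies}
The next statement collects Lemmas~3.2, 5.4, 5.5, 5.6 and~5.11 of \cite{PY}. It does not involve $\mu$. In the terminology of that paper, $\mathscr K_k$ consists of the approximating bodies of rank $d-k$.

\begin{proposition}[Peres--Yang]\label{prop:PY}
Put $\chi_k=1/\zeta(k)$ for $k\ge2$, and let $\chi_1>0$ be a suitable constant depending on $d,q$. Fix $0<\eps<1$ and an integer $L\ge1$. There are constants $H,T_0$ such that, for all small $s$, there is a family $\mathscr K=\mathscr K_1\cup\cdots\cup\mathscr K_d$ of convex bodies in $[0,1]^d$ of volume $s_0=(1-\eps)s$, with rectangular boxes $R(K)\supset K$ of volume $\asymp s$ and bounded diameter, satisfying the following.
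\begin{enumerate}
\item[(i)] Each convex body in $[0,1]^d$ of volume at least $s$ contains some $K\in\mathscr K$.
\item[(ii)] We have $\#\mathscr K_k\le s^{-k-o(1)}$. A given point lies in the concentric triple of $R(K)$ for at most $s^{1-k-o(1)}$ bodies $K\in\mathscr K_k$.
\item[(iii)] Let $K\in\mathscr K_k$, let $\mathcal G$ consist of $L$ consecutive indices, and let $Q$ have side at least $T_0/a_{\min\mathcal G}$. Put $p=\PP_Q(a_nx\bmod1\in K\text{ for some }n\in\mathcal G)$. Then $p\ge(\chi_k-\eps)Ls_0$. Moreover $p\ge(1-\eps)Ls_0$, unless $zx\in DR(K)+\Z^d$ throughout $Q$ for some pair $(z,D)$ with
\[
 z=\pm(m_1a_i-m_2a_j),\qquad i,j\in\mathcal G,\qquad m_1,m_2,D\in\{1,\ldots,H\}.
\]
\end{enumerate}
\end{proposition}

We prove that
\begin{equation}\label{eq:upper-all}
 \mu\{G_N^*>c\ell/N\}\ll N^{-\alpha}
\end{equation}
holds for some finite $c$ whatever $\kappa$ is, and for all $c>d$ if $\kappa\ge2d$.

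For the first claim take $\eps=1/2$. Choose $c_1$ so large that $\beta=\kappa/(4c_1)<1$ and $c_1\phi(\beta)\ge d+2$. Choose $L$ with $C_{d,q}q^{-L}c_1\le1$, let $\I$ be the set of multiples of $L$ in $(n_0,N]$, and choose $c$ so that $\lambda\sim c_1\ell$. By \eqref{eq:sparse} and Proposition~\ref{prop:transfer}(a), each $K\in\mathscr K$ is empty with probability at most $N^{-d-1+o(1)}$. Now sum over $\mathscr K$.

Let $\kappa\ge2d$ and put $\beta=d/c<1$, so that $c\phi(\beta)>d$. Since $\zeta(k)<k/(k-1)$ for $k\ge2$, we have $\chi_kd>k-1$ for $1\le k\le d$. We may assume that $c$ is so close to $d$ that
\begin{equation}\label{eq:margin}
 k-1+c(1-\chi_k-\phi(\beta))<0\qquad(1\le k\le d).
\end{equation}
Take $\I=(n_0,N]$, $\kappa_0=2d(1-\eps)$ and $L=\lceil1/\eps\rceil$. The constants in $O(\eps)$ below depend only on $d,q,c$.

Split all but $o(N)$ indices of $\I$ into groups $\mathcal G$ of $L$ consecutive indices on which $n^*$ is constant. For given $x$, the indices in $\mathcal G$ share one averaging cube $Q\ni x$. The first $n\in\mathcal G$ with $I_n=1$ has $J_n=1$, unless $I_j=1$ for some $n-M\le j<\min\mathcal G$. By Lemma~\ref{lem:chain}, this exception has probability $O_{d,q}(s+LMs^2)$. Replacing $\1_K$ by $\psi_K^-$ costs $O(\eps Ls)$. So, with $p$ as in (iii),
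\begin{equation}\label{eq:group}
 \sum_{n\in\mathcal G}h_n(x)\ge p-O(\eps Ls).
\end{equation}
This remains true if $\I$ is replaced by a subset containing $\mathcal G$.

Let $\mathscr R$ list the $O(N)$ pairs $(z,D)$ from (iii) over all groups, with multiplicity. Let $f_{K,D}$ be the function $\psi^+_{DR(K)}$ formed with parameter $1$ in place of $\eps$. It is at least $1$ on $DR(K)+\Z^d$ and has mean $O(\sigma)$. By (ii),
\begin{equation}\label{eq:pinned}
 \sum_{K\in\mathscr K_k}f_{K,D}\le N^{k-1+o(1)}\quad\text{pointwise}.
\end{equation}
Put $X_K(x)=\sum_{(z,D)\in\mathscr R}f_{K,D}(zx)$. If $X_K(x)\le\eps N/L$, then (iii) and \eqref{eq:group} give $\sH\ge(1-O(\eps))\lambda$. Proposition~\ref{prop:transfer}(a) therefore yields
\[
 \sum_{K\in\mathscr K}\mu\{K\text{ empty},\ X_K\le\eps N/L\}\ll N^{d-c\phi(\beta)+O(\eps)}.
\]

Next fix $(z,D)\in\mathscr R$. Let $m\ge n_0$ be the least index with $a_m\ge|z|$, and delete from $\I$ the indices within $5g$ of $m$. For the new index set and $K\in\mathscr K_k$, (iii) and \eqref{eq:group} give $\sH\ge(\chi_k-O(\eps))\lambda$ everywhere. Apply Proposition~\ref{prop:transfer}(b) to $f=f_{K,D}(z\,\cdot)$. If no index remains below $m$, then \eqref{eq:pinned} gives $\sum_{K\in\mathscr K_k}B_f\le N^{k-1+o(1)}$. Otherwise $a_{m-1}<|z|$, so $B_f\ll\sigma$, and (ii) gives the same bound. Consequently
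\[
 \sum_{K\in\mathscr K_k}\E_\mu[f_{K,D}(zx)\1_{\{K\text{ empty}\}}]\ll N^{k-1+c(1-\chi_k-\phi(\beta))+O(\eps)}.
\]
Summing over $\mathscr R$ and using Markov's inequality gives the same bound for the sum over $K\in\mathscr K_k$ of $\mu\{K\text{ empty},\ X_K>\eps N/L\}$. By \eqref{eq:margin}, all exponents are negative for small $\eps$. This proves \eqref{eq:upper-all}.

\section{Lower bounds}\label{sec:lower}
\subsection{Two families of bodies}
Put $s=c\ell/N$. For $V_N^{\C}$, let $d_*=1$, $\Theta=\T^d$ and $K_\vartheta=\vartheta+\C_s$. For $G_N^*$, let $d_*=d$, $\Theta=[0,\frac1{4d}]^{d-1}\times[\frac14,\frac12]$, and
\[
 K_{(u,t)}=\{(v,y):v\in[\tfrac14,\tfrac34]^{d-1},\ 0\le y-t-u\cdot v\le2^{d-1}s\}.
\]
All these bodies have volume $s$. Let $\nu$ be the uniform law on $\Theta$, and put $\psi_\vartheta=\psi^+_{K_\vartheta}$ with $\eps$ small. Fix a small $\delta>0$ and put $\varrho=N^{2\delta-1}$. If $d_*=1$, all pairs of parameters are called \emph{near}. Otherwise $(u,t)$ and $(u',t')$ are near when $\|u-u'\|\le\varrho$. Integrating first over the translation or the intercept gives, for all $y$ and $\vartheta$,
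\begin{equation}\label{eq:incidence}
 \int\psi_{\vartheta'}(y)\,d\nu(\vartheta')\ll\sigma,\qquad
 \int_{\vartheta'\text{ near }\vartheta}\psi_{\vartheta'}(y)\,d\nu(\vartheta')\ll\sigma\varrho^{d_*-1}.
\end{equation}
For pairs that are not near,
\begin{equation}\label{eq:far}
 \Av_n[\psi_\vartheta(a_j\cdot)\psi_{\vartheta'}(a_n\cdot)]\ll\sigma^2/\varrho\qquad(n-M\le j\le n).
\end{equation}
Indeed, put $R=a_n/a_j$. As in Lemma~\ref{lem:chain}, the first slab in a $j$-cell meets $O(R^d(\sigma+1/R))$ of the $n$-cells. After rescaling one of these to unit size, the two slabs have widths $O(R\sigma)$ and $O(\sigma)$, and meet at an angle $\gg\varrho$. Their intersection has volume $O(\min\{\sigma,R\sigma^2/\varrho\})$, which gives \eqref{eq:far}.

\subsection{The second moment}
\begin{proposition}\label{prop:lower}
Let $\mu$ have decay of order $\kappa$, and let $0<c<\min\{d_*,\kappa/4\}$. Outside a set of $\mu$-measure $O(N^{-\alpha})$, some $K_\vartheta$ is empty.
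\end{proposition}
\begin{proof}
Take $\I=(n_0,N]$, so that $\lambda\sim c_1\ell$ with $c_1=(1+\eps)^dc$. Choose $\eps$, $\delta$, $\beta\in(1,2]$ and $\kappa_0$ such that $c_1<d_*(1-2\delta)$ and $4\beta c_1<\kappa_0<\kappa$. By Proposition~\ref{prop:transfer}(a), $Z=\int\sW_\vartheta\,d\nu$ has mean $e^{-\lambda}(1+O(N^{-\alpha}))$.

For two parameters, $\psi=1-(1-\psi_\vartheta)(1-\psi_{\vartheta'})$ is a target with $\lambda\le\lambda_\psi\le2\lambda$. Hence $\E_\mu\sW_\psi=e^{-\lambda_\psi}(1+O(N^{-\alpha}))$. Realize the hits of $\psi$ as the union of the hits of $\psi_\vartheta$ and $\psi_{\vartheta'}$, randomized independently. An index $n$ counted for one of these two targets is counted for $\psi$ and not for the other one, unless the other one is hit in $[n-M,n]$. Thus
\[
 \sH_\vartheta+\sH_{\vartheta'}-\sH_\psi\le\Gamma:=\sum_{n\in\I}\sum_{j=n-M}^n
 \Av_n[\psi_\vartheta(a_j\cdot)\psi_{\vartheta'}(a_n\cdot)+\psi_{\vartheta'}(a_j\cdot)\psi_\vartheta(a_n\cdot)].
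\]
It follows that $\sW_\vartheta\sW_{\vartheta'}\le e^{\Gamma+\lambda_\psi-2\lambda}\sW_\psi$, and so
\[
 \E_\mu[\sW_\vartheta\sW_{\vartheta'}\1_{\{\Gamma\le N^{-\delta}\}}]\le e^{-2\lambda}(1+O(N^{-\alpha})).
\]
By \eqref{eq:far}, only near pairs can have $\Gamma>N^{-\delta}$. For fixed $x$ and $\vartheta$, \eqref{eq:incidence} and Markov's inequality give
\[
 \nu\{\vartheta':\Gamma>N^{-\delta}\}\ll N^{1+\delta}M\sigma^2\varrho^{d_*-1}\ll N^{-d_*(1-2\delta)}\ll N^{-\alpha}e^{-\lambda}.
\]
On this set use $\sW_{\vartheta'}\le1$. We conclude that $\E_\mu Z^2\le e^{-2\lambda}(1+O(N^{-\alpha}))$. By Chebyshev's inequality, $Z\ge e^{-\lambda}/2$ outside a set of measure $O(N^{-\alpha})$.

To include the first $n_0$ dilates, put $f_\vartheta=\sum_{n\le n_0}\psi_\vartheta(a_n\cdot)$. Let $\sH'_\vartheta,\sW'_\vartheta$ refer to the index set $(2n_0,N]$. Then $\sH_\vartheta\le\sH'_\vartheta+O(n_0\sigma)$, so $\sW_\vartheta\ll\sW'_\vartheta$. Proposition~\ref{prop:transfer}(b) with $m=n_0$ and \eqref{eq:incidence} give
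\[
 \E_\mu\int f_\vartheta\sW_\vartheta\,d\nu\ll n_0\sigma e^{-\lambda}\ll N^{-\alpha}e^{-\lambda}.
\]
Outside a set of measure $O(N^{-\alpha})$, we therefore have $\int(1-f_\vartheta)\sW_\vartheta\,d\nu>0$. Then some $\vartheta$ has $f_\vartheta<1$ and $\sW_\vartheta>0$. Since $\psi_\vartheta=1$ on $K_\vartheta$, this body is empty.
\end{proof}

\begin{proof}[Completion of Theorems~\ref{thm:fixed} and~\ref{thm:all}]
The bounds in \eqref{eq:upper-fixed}, \eqref{eq:upper-all} and Proposition~\ref{prop:lower} are summable over $N=\lfloor r^j\rfloor$ for each $r>1$, so Borel--Cantelli applies. Both $V_N^{\C}$ and $G_N^*$ are nonincreasing in $N$, so passing to all $N$ costs a factor $r$. Let $r\to1$, and let $c$ tend to its critical value, along sequences.
\end{proof}

\section{Extremal measures}\label{sec:sharp}
\subsection{Reduction to one scale}
Call a probability density on $\R^d$ \emph{admissible} if its Fourier transform has compact support. A sequence of open sets $E_N\subset\R^d$ is \emph{$\kappa$-attainable} if, for each admissible $\rho$ and all large $N$, there is an admissible $\rho'$ with
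\begin{equation}\label{eq:attain}
 \operatorname{supp}\widehat{\rho'}\subset\{\|\xi\|\le a_{2N}\},\qquad
 \|\widehat{\rho'}-\widehat\rho\|_\infty\le e^{-\kappa\ell^2},\qquad
 \int_{E_N}\rho'=1-o(1).
\end{equation}

\begin{lemma}\label{lem:iterate}
Given countably many $\kappa$-attainable sequences, there is a measure $\mu$ with decay of order $\kappa$ such that $\mu$-almost every point lies in infinitely many sets of each sequence.
\end{lemma}
\begin{proof}
Start from an admissible $\rho_0$ and apply \eqref{eq:attain} repeatedly, using each sequence infinitely often. We obtain $N_i$, $\rho_i$ and open sets $E^{(i)}$ with $\int_{E^{(i)}}\rho_i>1-2^{-i}$. By L\'evy's continuity theorem and openness, there is $\delta_i>0$ such that this inequality persists for every probability measure whose transform is uniformly within $\delta_i$ of $\widehat{\rho_i}$.

Put $b_i=\exp(-\kappa\log^2N_i)$, and let the $N_i$ grow so fast that $\sum_{j>i}b_j\le\min\{\delta_i,b_i\}$. Then $\widehat{\rho_i}$ converges uniformly to the transform of a probability measure $\mu$, and $\mu(E^{(i)})>1-2^{-i}$. If $a_{2N_{i-1}}<\|\xi\|\le a_{2N_i}$, then $|\widehat\mu(\xi)|\le2b_i$ and $\mathcal N(\|\xi\|)\le2N_i$. This gives \eqref{eq:decay}, and Borel--Cantelli gives the rest.
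\end{proof}

\subsection{From point processes to dilates}
Put $n_1=\lfloor N/\ell^2\rfloor$ and $N_0=N-3n_1$. A finite point process $\omega$ on $\T^d$ is \emph{$k$-Poisson} if, for a constant $r\in(0,1)$ independent of $N$ and all continuous complex $u$ with $\|u\|_\infty\le r$,
\begin{equation}\label{eq:kpoisson}
 \Bigl|e^{-N_0\int u}\,\E\prod_{y\in\omega}(1+u(y))-1\Bigr|\le(\|u\|_\infty/r)^k.
\end{equation}
The left side vanishes for the Poisson process of intensity $N_0$. Note also that $V_N^{\C}$ is continuous: moving every point by at most $\delta$ changes $(V_N^{\C})^{1/d}$ by $O(\delta)$.

\begin{lemma}\label{lem:realize}
Assume $a_{n+1}\ge n^3a_n$ for large $n$. Fix $\kappa_1>\kappa$ and $c>0$, and put $s=c\ell/N$. For each large $N$, let $\omega$ be a $k$-Poisson process with $k\ge\kappa_1\ell$.
\begin{enumerate}
\item[(a)] If, with probability $1-o(1)$, $\omega$ misses some translate of $\operatorname{int}\C_s$, then the sets $\{V_N^{\C}>c'\ell/N\}$ are $\kappa$-attainable for each $c'<c$.
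\item[(b)] If, with probability $1-o(1)$, $\omega$ meets every translate of $\operatorname{int}\C_s$, then the sets $\{V_N^{\C}<c'\ell/N\}$ are $\kappa$-attainable for each $c'>c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Taking $u$ constant gives $\E(1+t)^{|\omega|}\le2e^{N_0t}$ for $|t|\le r$. So the event $\Omega=\{||\omega|-N_0|\le n_1\}$ fails with probability at most $e^{-N/\ell^5}$, and $\E|\omega|^{2j}\le(CN)^{2j}$ for $j\le N$. Define $(Z_n)_{n_1<n\le N}$ as follows. On $\Omega$, translate $\omega$ by an independent uniform vector and assign its points to distinct, uniformly random indices. Give independent uniform points to all other indices. Off $\Omega$, give independent uniform points to all indices.

We claim that all nonconstant Fourier coefficients of the law of $(Z_n)$ have modulus at most $e^{-\kappa\ell^2}$. Consider a frequency vector whose nonzero entries are $k_1,\ldots,k_j\in\Z^d$. The conditional coefficient, given $\omega$ and the assignment, vanishes unless all $j$ indices receive points of $\omega$. For $j>\ell^5$ this has probability at most $(1-n_1/N)^j\le e^{-\ell^3/2}$. For $j\le\ell^5$ the coefficient has modulus at most
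\[
 \frac{(N-n_1-j)!}{(N-n_1)!}\,\Bigl|\E\,\1_\Omega\sum_{y_1,\ldots,y_j\in\omega\text{ distinct}}\ \prod_ie^{2\pi\sqrt{-1}\,k_i\cdot y_i}\Bigr|.
\]
By Cauchy--Schwarz, dropping $\1_\Omega$ changes this by at most $e^{-\sqrt N}$. The expectation is then the coefficient of $t_1\cdots t_j$ in $\E\prod(1+u(y))$, where $u=\sum_it_ie^{2\pi\sqrt{-1}\,k_i\cdot y}$ has mean zero. By \eqref{eq:kpoisson} it vanishes for $j<k$. Cauchy's estimate on $|t_i|=r/j$ bounds it by $(j/r)^j$ otherwise. Since $(2j/(rN))^j\le N^{-(1-o(1))j}$, the claim follows.

By \emph{noise} we mean an independent variable distributed according to the product Fej\'er kernel of degree $H=\lfloor N^{5/2}\rfloor$. It has a coordinate exceeding $1/N$ in modulus with probability $O(N^{-3/2})$. Add noise to each $Z_n$, and let $F$ be the resulting joint density. It is a trigonometric polynomial of degree at most $H$ in each variable, and its coefficients obey the bound just proved. Given an admissible $\rho$, put
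\[
 \rho'(x)=\rho(x)F\bigl((a_nx)_{n_1<n\le N}\bigr).
\]
We have $H=o(n_1^3)$. So a sum $\sum_{n\le N}a_nk_n$ with $\|k_n\|_\infty\le2H$ lies outside $\operatorname{supp}\widehat\rho-\operatorname{supp}\widehat\rho$ as soon as $k_n\ne0$ for some $n>n_1$. Thus the translates of $\widehat\rho$ that make up $\widehat{\rho'}$ have disjoint supports. Hence $\rho'$ is admissible and satisfies the first two conditions in \eqref{eq:attain}. Moreover,
\[
 \widehat{\rho'}\Bigl(\sum_{n\le N}a_nk_n\Bigr)=\widehat\rho\Bigl(\sum_{n\le n_1}a_nk_n\Bigr)\,\widehat F\bigl((k_n)_{n>n_1}\bigr)\qquad(\|k_n\|_\infty\le H).
\]

Draw $x$ from $\rho'$ and add noise to each $a_nx$, $n\le N$. By the last identity, the noisy points with $n>n_1$ are independent of those with $n\le n_1$, and are distributed as $(Z_n)$ with noise added twice. We can therefore couple $x$ and $\omega$ so that, with probability $1-o(1)$, $A_N(x)$ is within Hausdorff distance $O(1/N)$ of $(\omega+\theta)\cup\omega'$. Here $|\omega'|\le4n_1$, and $\theta$ is uniform and independent of $(\omega,\omega')$. Since $1/N=o(s^{1/d})$, this proves (b). For (a), note in addition that a translate of $\C_s$ selected using $\omega$, and then shifted by $\theta$, meets $\omega'$ with probability $O(n_1s)=o(1)$.
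\end{proof}

\subsection{Planting holes}
\begin{proposition}\label{prop:plant}
If $\kappa<2$ and $1<c<c_+(\kappa)$, there are processes as in Lemma~\ref{lem:realize}(a).
\end{proposition}
\begin{proof}
We have $c\phi(\kappa/(2c))<1$, so there is $\beta<1$ with $2\beta c>\kappa$ and $c\phi(\beta)<1$. Apply Lemma~\ref{lem:nodes} with $\lambda=N_0s\sim c\ell$, and put $\tau=\min_y\pi_\lambda(y)/|w_y|$. Then
\[
 \pi'=\pi_\lambda+\tau\Bigl(\delta_0-\sum_yw_y\delta_y\Bigr)
\]
is a probability law with $\pi'(0)\ge\tau\ge N^{-c\phi(\beta)-o(1)}$. Take $\asymp1/s$ disjoint translates of $\C_s$. In each, independently, place a $\pi'$-distributed number of uniform points. Elsewhere use a Poisson process of intensity $N_0$. Since $\tau/s\to\infty$, one of the translates receives no point with probability $1-o(1)$.

The function $e^{-\lambda v}\sum_y\pi'(y)(1+v)^y-1$ vanishes to order $m\sim2\beta c\ell$ at $0$, and its modulus is at most $N^C$ for $|v|\le1$. By the Schwarz lemma it is at most $N^C|v|^m$. The normalized expectation in \eqref{eq:kpoisson} is a product over the translates, with $v$ the mean of $u$ on each. Since $m\asymp\ell$, \eqref{eq:kpoisson} holds with $k=m$ and a small constant $r$.
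\end{proof}

\subsection{Filling holes}
Now all translates must be hit, and they overlap. We fill the holes using signed measures, and check positivity afterwards. The tool is a standard induction from the theory of polymer models and the local lemma; see~\cite{SS}.

\begin{lemma}\label{lem:positive}
Let $W$ be a real function on the vertex subsets of a finite graph with degrees at most $D$. Suppose that $W(\varnothing)=1$, $|W(S)|\le\delta^{|S|}$, and $W(S\cup S')=W(S)W(S')$ for disjoint $S,S'$ not joined by an edge. If $\delta$ is small in terms of $D$, then $\sum_SW(S)>0$.
\end{lemma}
\begin{proof}
Put $Z(U)=\sum_{S\subset U}W(S)$. We show by induction on $|U|$ that $Z(U)\ge\frac12Z(U\setminus\{v\})>0$ for $v\in U$. We have
\[
 Z(U)=Z(U\setminus\{v\})+\sum_SW(S)Z(U\setminus S^+),
\]
where $S\subset U$ runs over connected sets containing $v$, and $S^+$ is $S$ together with its neighbors. By induction, $0<Z(U\setminus S^+)\le2^{(D+1)|S|}Z(U\setminus\{v\})$. At most $(D+1)^{2j}$ of the sets $S$ have size $j$. For small $\delta$, the last sum therefore has modulus at most $\frac12Z(U\setminus\{v\})$.
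\end{proof}

\begin{proposition}\label{prop:fill}
If $c>\kappa/4$, there are processes as in Lemma~\ref{lem:realize}(b).
\end{proposition}
\begin{proof}
Choose $\eps>0$ and $\beta<1$ with $4\beta(1-\eps)c>\kappa$. Partition $\T^d$ into congruent half-open cubical cells, whose side is about $s^{1/d}$ times a small constant. A \emph{tile} is a grid translate of the union of the cells inside $\C_{(1-\eps/2)s}$. If the constant is small enough, tiles have volume at least $(1-\eps)s$, and every translate of $\operatorname{int}\C_s$ contains a tile. Each tile has $O(1)$ cells and meets $O(1)$ tiles. Let $\lambda$ be $N_0$ times the volume of a tile, and put $m=\lfloor2\beta\lambda\rfloor$. It suffices to construct a $2m$-Poisson process that meets every tile with probability $1-o(1)$.

Let $\omega_0$ be a Poisson process of intensity $N_0$, and join two tiles if they meet. A connected set of $j$ tiles contains $\gg j$ disjoint ones, and there are at most $NC^j$ such sets. So there is a constant $j_0$ such that, with probability $1-o(1)$, every component of the set of tiles missed by $\omega_0$ has at most $j_0$ tiles. A \emph{cluster} $\gamma$ is a connected set of at most $j_0$ tiles, and $V_\gamma$ is their union. For a configuration $\omega$, let $\mathcal H(\omega)$ be the set of clusters that are components of the set of tiles missed by $\omega$.

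\emph{Filling one cluster.} Let $p$ be a polynomial of degree less than $m$ in the numbers of points of $\omega_0$ in the cells of $V_\gamma$. Fix a tile of $\gamma$. Condition on the counts outside this tile and on the total count $y$ inside it. The conditional mean of $p$ is a polynomial in $y$ of degree less than $m$. Since $\phi(\beta)<1$, Lemma~\ref{lem:nodes} gives
\[
 \E\bigl[|p|\1_{\{\text{the tile is missed}\}}\bigr]\le e^{(\phi(\beta)-1+o(1))\lambda}\,\E|p|\le N^{-\alpha}\E|p|.
\]
Let $\Omega_\gamma$ be the event that all tiles of $\gamma$ are hit. Summing over the tiles and rearranging,
\[
 |p(0)|e^{-N_0\vol(V_\gamma)}\le\E[|p|\1_{\Omega_\gamma^c}]\le N^{-\alpha}\E[|p|\1_{\Omega_\gamma}].
\]
By the Hahn--Banach theorem, there is a real function $g_\gamma$ of the counts, vanishing off $\Omega_\gamma$, with
\[
 |g_\gamma|\le N^{-\alpha},\qquad\E[g_\gamma p]=p(0)e^{-N_0\vol(V_\gamma)}\quad\text{for all such }p.
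\]
Let $w_\gamma$ be the signed measure on configurations in $V_\gamma$ with density $e^{N_0\vol(V_\gamma)}g_\gamma$ relative to the Poisson law. It has total mass one. Write $\int\prod(1+u(y))\,dw_\gamma=1+\varphi_\gamma(u)$. The last identity shows that $\varphi_\gamma(tu)$ vanishes to order $m$ at $t=0$. By the Schwarz lemma,
\begin{equation}\label{eq:phi}
 |\varphi_\gamma(u)|\le N^C\|u\|_\infty^m\qquad(\|u\|_\infty\le1).
\end{equation}

\emph{Filling all clusters.} For $-\ell\le\tau\le1$, define a signed law $\mathsf P_\tau$ of mass one as follows. Draw $\omega_0$, and for each $\gamma\in\mathcal H(\omega_0)$ add an independent configuration with signed law $(1-\tau)\delta_\varnothing+\tau w_\gamma$. We claim that $\mathsf P_\tau$ is a positive measure.

Expand according to the set $\cS$ of clusters for which the term $\tau w_\gamma$ is chosen. Given $\cS$ and the final configuration $\omega$, the initial one is $\omega_{\cS}=\omega\setminus\bigcup_{\gamma\in\cS}V_\gamma$. The added points hit all tiles of the clusters in $\cS$, and no other tile missed by $\omega_{\cS}$. Hence $\mathcal H(\omega_{\cS})\setminus\cS=\mathcal H(\omega)$. The probability that $\omega_0$ misses the disjoint sets $V_\gamma$ cancels the factors $e^{N_0\vol(V_\gamma)}$. Thus the density of $\mathsf P_\tau$ relative to the Poisson law is
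\[
 (1-\tau)^{|\mathcal H(\omega)|}\sum_{\cS}W(\cS),\qquad
 W(\cS)=\prod_{\gamma\in\cS}\tau g_\gamma(\omega)\1_{\{\gamma\in\mathcal H(\omega_{\cS})\}},
\]
with $0^0=1$. Join two clusters $\gamma,\gamma'$ if some tile meets both $V_\gamma$ and $V_{\gamma'}$. This graph has bounded degrees, and the factor belonging to $\gamma$ depends on $\cS$ only through the neighbors of $\gamma$. Since $|\tau g_\gamma|\le\ell N^{-\alpha}$, Lemma~\ref{lem:positive} proves the claim.

\emph{Doubling the order.} Let $\tau$ be random, equal to $1$ with probability $1-1/\ell$ and to $1-\ell$ otherwise. Then $\E\tau=0$. Given $\tau$, draw $\omega$ from $\mathsf P_\tau$. The $\mathsf P_1$-probability that some tile is missed equals the probability that $\omega_0$ has a component with more than $j_0$ tiles. So $\omega$ meets every tile with probability $1-o(1)$. By construction,
\[
 \E\prod_{y\in\omega}(1+u(y))=\sum_{\cS}\E\bigl[\tau^{|\cS|}\bigr]\prod_{\gamma\in\cS}\varphi_\gamma(u)\;
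 \E\Bigl[\1_{\{\cS\subset\mathcal H(\omega_0)\}}\prod_{y\in\omega_0}(1+u(y))\Bigr].
\]
The term $\cS=\varnothing$ is $e^{N_0\int u}$, and the terms with $|\cS|=1$ vanish. The event $\{\cS\subset\mathcal H(\omega_0)\}$ depends only on a region of volume $O(|\cS|\sigma)$. For $\|u\|_\infty\le1$, the last expectation therefore has modulus at most $N^{C|\cS|}|e^{N_0\int u}|$. There are at most $N$ clusters. By \eqref{eq:phi}, the left side of \eqref{eq:kpoisson} is at most $\sum_{j\ge2}(N^{C'}\|u\|_\infty^m)^j$. Since $m\asymp\ell$, the process is $2m$-Poisson.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
An admissible density has decay of every order. By Theorem~\ref{thm:fixed}, taking $\rho'=\rho$ shows that the sets $\{V_N^{\C}<c\ell/N\}$ for $c>1$, and $\{V_N^{\C}>c\ell/N\}$ for $c<1$, are $\kappa$-attainable. Lemma~\ref{lem:realize} and Propositions~\ref{prop:plant} and~\ref{prop:fill} extend these ranges to $c>c_-(\kappa)$ and $c<c_+(\kappa)$, respectively. Apply Lemma~\ref{lem:iterate} with all such rational $c$. For the resulting measure, the lower limit is at most $c_-(\kappa)$ and the upper limit is at least $c_+(\kappa)$, almost everywhere. Theorem~\ref{thm:fixed} gives the reverse inequalities.
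\end{proof}

\section{A counterexample for every lacunary sequence}\label{sec:every}
\begin{proof}[Proof of Theorem~\ref{thm:every}]
Divide $[0,1]^d$ into closed cubes $K_t$ of side $1/\lfloor(c\sigma)^{-1/d}\rfloor$, and write $\avg_t$ for the average over them. Let $E_N$ be the open set of $x$ for which $A_N(x)$ misses the image in $\T^d$ of some $K_t$. A cube contains a homothet of $\C$ of comparable volume, and $c$ is arbitrary. By Lemma~\ref{lem:iterate}, it thus suffices to show that $(E_N)$ is $\kappa$-attainable for some $\kappa>0$. Fix an admissible $\rho$. The constants below do not depend on it.

\emph{A density with a hole.} Let $\psi_t$ be the Fej\'er mean of degree $N^4$ of $\psi^+_{K_t}$, with $\eps=1$. Then $0\le\psi_t\le1$, $\int\psi_t\ll\sigma$, $\avg_t\psi_t\ll\sigma$, and $\psi_t\ge1-1/N$ on $K_t$. Put $L=\lceil\ell^5\rceil$. Form as many blocks $\mathcal B_1,\ldots,\mathcal B_B\subset[1,N]$ of $L$ consecutive indices as possible, each preceded by $2g$ omitted indices. In all, $O(N/\ell^2)$ indices are omitted.

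Let $T_b=a_{\min\mathcal B_b-g}$. Take a real Schwartz function $\Phi$ with $\widehat\Phi=1$ on the unit ball, and put
\[
 H_{b,t}=1-\prod_{n\in\mathcal B_b}(1-\psi_t(a_nx)),\qquad
 \Delta_{b,t}=(1-\ell^{-2})\bigl(H_{b,t}-T_b^d\Phi(T_b\,\cdot)*H_{b,t}\bigr).
\]
The mean of $H_{b,t}$ on each cube of side $1/T_b$ is $O(L\sigma)$, so the convolution is $O(L\sigma)$. Therefore
\begin{equation}\label{eq:Delta}
 -CL\sigma\le\Delta_{b,t}\le1,\qquad|\Delta_{b,t}|\le CL\sigma+\sum_{n\in\mathcal B_b}\psi_t(a_nx),
\end{equation}
and $1-\Delta_{b,t}\le2\ell^{-2}$ when block $b$ hits $K_t$. The frequencies of $\Delta_{b,t}$ have the form $\sum_{n\in\mathcal B_b}a_nk_n$ with $\|k_n\|_\infty\le N^4$, and their norms exceed $T_b$. The frequencies from earlier blocks, and the points of $\operatorname{supp}\widehat\rho$, have norm at most $T_b/\Lambda$. We call this property \emph{separation}.

Put $\Psi_t(u)=\prod_b(1-u\Delta_{b,t})$. For $0\le u\le1$, this product and its partial products lie in $[0,N^{Cu}]$, and $\int\Psi_t(u)\rho=1$ by separation. Given $n\le N$, let $\Psi'_t$ be $\Psi_t(1)$ without the at most three factors whose blocks are within $L$ of $n$. Separation gives $\int\Psi'_t\,\psi_t(a_nx)\rho=\int\psi_t(a_nx)\rho$. Hence $\avg_t\int\Psi_t(1)\1_{K_t}(a_nx)\rho$ is $O(\sigma)$ for omitted $n$, and $O(\sigma\ell^{-2})$ for the other $n$. Summing over $n$,
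\begin{equation}\label{eq:hole}
 \int_{E_N}\avg_t\Psi_t(1)\,\rho\ge1-O(1/\ell).
\end{equation}

\emph{Removing the terms of low degree.} Choose a constant $\theta\in(0,1)$ with $C\theta\le1/10$. Put $m=\lceil5\kappa\ell\rceil$ and $u_i=\theta i/m$ for $1\le i\le m$. Lagrange interpolation gives weights with $\sum_iw_iu_i^j=1$ for $0\le j<m$, and $\sum|w_i|\le(2e/\theta)^m$. Fix $\kappa>0$ so small that this is at most $N^{1/10}$. Then
\[
 Z:=\avg_t\sum_iw_i\Psi_t(u_i)-1=\sum_bd_b,\qquad
 d_b=-\avg_t\sum_iw_iu_i\Delta_{b,t}\prod_{b'<b}(1-u_i\Delta_{b',t}).
\]
By \eqref{eq:Delta}, $|d_b|\le CN^{1/5}L\sigma\le N^{-3/4}$. By separation, each nonempty product of distinct $d_b$ has integral zero against $\rho$. Following Azuma~\cite{Az}, multiply the inequalities
\[
 e^{\pm N^{1/4}d_b}\le\cosh N^{-1/2}\pm N^{3/4}d_b\sinh N^{-1/2}
\]
and integrate, to get $\int e^{\pm N^{1/4}Z}\rho\le2$. With $p=\lceil\ell^2\rceil$, it follows that
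\[
 \int(\ell Z)^{2p}\rho\le2(2p)!\,\ell^{2p}N^{-p/2}\le e^{-\ell^3/4}.
\]
Define
\[
 F=\avg_t\Psi_t(1)-Z+\ell^{-1}\bigl(1+(\ell Z)^{2p}\bigr),\qquad\rho'=F\rho\Big/\int F\rho .
\]
Then $F\ge\avg_t\Psi_t(1)\ge0$ and $\int F\rho=1+o(1)$. The frequencies of $F$ have norm at most $N^6a_N$. By \eqref{eq:hole}, $\rho'$ satisfies the first and third conditions in \eqref{eq:attain}. Furthermore,
\begin{equation}\label{eq:F}
 F=1+\ell^{-1}+\ell^{-1}(\ell Z)^{2p}+\avg_t\sum_{j\ge m}(-1)^j\Bigl(1-\sum_iw_iu_i^j\Bigr)\sum_{|S|=j}\ \prod_{b\in S}\Delta_{b,t}.
\end{equation}

\emph{The Fourier bound.} Fix $t$, $j\le B$ and $\xi$. By \eqref{eq:Delta} and separation, $\int\prod_{b\in S}|\Delta_{b,t}|\,\rho\le(CL\sigma)^j$ when $|S|=j$. In the spirit of Rudnick--Zaharescu~\cite{RZ}, we count the sets $S=\{b_1>\cdots>b_j\}$ for which the transform of $\rho\prod_{b\in S}\Delta_{b,t}$ is nonzero at $\xi$.

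For such a set, $\xi\in\zeta_1+\cdots+\zeta_j+\operatorname{supp}\widehat\rho$, where $\zeta_i$ is a frequency of $\Delta_{b_i,t}$. Suppose $b_1,\ldots,b_{i-1}$ are given. By separation, the largest coordinate of $\xi-\zeta_1-\cdots-\zeta_{i-1}$ has modulus between $T_{b_i}/(2d)$ and $N^5a_{\max\mathcal B_{b_i}}$. This coordinate is an integer combination, with coefficients of modulus at most $N^4$, of at most $r=jL+d$ known numbers. These are the coordinates of $\xi$ and the $a_n$ in the given blocks.

If $(r+1)^2$ values of $b_i$ were possible, we could select $r+1$ of them at mutual distance at least $r+1$. This would give $r+1$ nonzero combinations whose moduli have successive ratios at least $q^{rL}$. By Cramer's rule, their coefficient vectors satisfy a nontrivial integer relation with entries of modulus at most $r!N^{4r}\le N^{6r}$. This is impossible, since the largest term of the relation cannot be cancelled.

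The number of contributing sets is therefore at most $(r+1)^{2j}$. It is also at most $\binom Bj\le(eB/j)^j$. So the transform of $\rho\sum_{|S|=j}\prod_{b\in S}\Delta_{b,t}$ is bounded by
\[
 \bigl(C\min\{j^2L^3\sigma,\ \ell/j\}\bigr)^j\le N^{-j/4}.
\]
By \eqref{eq:F}, $\|\widehat{\rho'}-\widehat\rho\|_\infty\ll e^{-\ell^3/4}+N^{1/10-m/4}=o(e^{-\kappa\ell^2})$. This is the remaining condition in \eqref{eq:attain}.
\end{proof}

\end{document}
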